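\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{Conj}{Conjecture}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathrm X}\newcommand{\YY}{\mathrm Y}
\newcommand{\bX}{\mathbf X}
\newcommand{\cZ}{\mathcal Z}\newcommand{\Zi}{\mathcal Z_\infty}
\newcommand{\cD}{\mathcal D}
\newcommand{\fF}{\mathfrak F}
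\newcommand{\poly}{\operatorname{poly}}
\DeclareMathOperator*{\Av}{Av}

\title[Intersective recurrence and directional nilfactors]{Intersective polynomial recurrence for systems generated by directional nilfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergelson, Leibman and Lesigne conjectured that every jointly intersective family of polynomial mappings $\Z^m\to\Z^d$ is good for multiple recurrence. We prove this, for all such families, in every $\Z^d$-system generated by the pro-nilfactors of its subgroups of corank one. The proof rests on a model theorem: the polynomial correlations of such a system have the same mean values as those of a system built from nilsystems for the whole group. We deduce the conjecture for arbitrary systems when the family is \emph{triangular}, a class which contains all mappings into $\Z^2$ of distinct degrees. The full conjecture is not settled here. In the plane, we reduce it to an inverse problem for box seminorms.
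\end{abstract}
\maketitle

\section{Introduction}
Throughout, a \emph{$\Z^d$-system} $\XX=(X,\mathcal B,\mu,T)$ is a measure-preserving action $(T^v)_{v\in\Z^d}$ on a standard probability space, and a \emph{polynomial mapping} is a map $\Z^m\to\Z^d$ whose coordinates are polynomials with rational coefficients. The polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL96} has the following ergodic form.

\begin{theorem}[Bergelson--Leibman]
Let $p_0,\dots,p_k:\Z^m\to\Z^d$ be polynomial mappings which vanish at $0$. For every $\Z^d$-system and every set $A$ of positive measure,
\begin{equation}\label{recurrence}
\Av_{n\in\Z^m}\ \mu\bigl(T^{-p_0(n)}A\cap\dots\cap T^{-p_k(n)}A\bigr)>0.
\end{equation}
\end{theorem}

Here $\Av$ is the limit of the averages along a F\o lner sequence. It exists and does not depend on the sequence \cite{Walsh,ZK}. Vanishing at the origin is not necessary for \eqref{recurrence}. However, when $p_0=0$, periodic systems show that the following condition is.

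\begin{definition}[Joint intersectivity]
The mappings $p_0,\dots,p_k$ are \emph{jointly intersective} if for every $r\in\N$ there is $n\in\Z^m$ such that $p_0(n),\dots,p_k(n)\in r\Z^d$.
\end{definition}

For example, $q(n)=(n^2-2)(n^2-17)(n^2-34)$ has a root modulo every integer but no rational root. Mappings whose coordinates lie in $q\Z[n]$ are therefore jointly intersective.

\begin{Conj}[Bergelson--Leibman--Lesigne {\cite[\S6.3]{BLL}}]\label{BLL:conj}
If $p_0,\dots,p_k:\Z^m\to\Z^d$ are jointly intersective, then \eqref{recurrence} holds for every $\Z^d$-system and every set $A$ of positive measure.
\end{Conj}

\subsection{Known cases}
For $d=1$ the conjecture is the main theorem of \cite{BLL}, which followed work of Frantzikinakis on two and three polynomials \cite{Fr08}. That proof reduces to nilsystems through the theory of Host--Kra \cite{HK} and Ziegler \cite{Z07}. For $d\geq2$ the nilfactors are no longer characteristic, and progress has concentrated on mappings with \emph{fixed directions}, $p_i(n)=q_i(n)v_i$ with $q_i$ scalar and $n\in\Z$. Frantzikinakis and Kuca treated linearly independent $q_i$ \cite{FK}. Frantzikinakis and Sclosa recently treated pairwise independent $q_i$ \cite{FS}, and we refer to their paper for further history. The central step of \cite{FS} is a recurrence theorem for systems which are pro-nilsystems, in the non-ergodic sense, for each of the commuting transformations. Their proof lifts recurrence with nilsequence weights through compact extensions.

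We consider general polynomial mappings, whose coordinates may satisfy arbitrary linear and algebraic relations. We assume $d\geq2$ from now on.

\subsection{Directional nilfactors}
For a subgroup $H\leq\Z^d$, let $\Zi(H)$ be the join of the Host--Kra factors of all orders of the $H$-action. This action need not be ergodic, and $\Zi(H)$ contains all $H$-invariant sets. A \emph{hyperplane} is a subgroup $H$ with $\Z^d/H\cong\Z$.

\begin{definition}[The directional factor]
For a $\Z^d$-system $\XX$, put
$$\cD(\XX)\coloneqq\bigvee_{H\text{ a hyperplane}}\Zi(H).$$
\end{definition}

This factor is in general much larger than $\Zi(\Z^d)$. For $d=2$ it contains the invariant factors of all non-zero elements of $\Z^2$, and these can carry arbitrary dynamics. Along each line it allows nilsequences whose frequencies depend arbitrarily on the line. Note also that it is a join, so a $\cD(\XX)$-measurable function need not be structured in any single direction.

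\begin{theorem}[Recurrence on the directional factor]\label{rec:thm}
Let $p_0,\dots,p_k:\Z^m\to\Z^d$ be jointly intersective polynomial mappings. Then \eqref{recurrence} holds for every $\Z^d$-system $\XX$ and every $A\in\cD(\XX)$ of positive measure.
\end{theorem}

By the Nullstellensatz, jointly intersective mappings have a common zero in $\C^m$: otherwise a combination of their coordinates over $\Z[n]$ would be a non-zero constant. We derive Theorem~\ref{rec:thm} from the next result, which uses only this consequence.

\begin{theorem}[Nilsystem models]\label{model:thm}
Let $\XX$ be a $\Z^d$-system, let $k\geq1$, and let $f_0,\dots,f_k$ be bounded and $\cD(\XX)$-measurable. There are a $\Z^d$-system $\YY=(Y,\mathcal C,\nu,T)$ with $\mathcal C=\Zi(\Z^d)$, and functions $f_i^\natural$ on $Y$ with the same distribution as $f_i$, such that
$$\Av_{n}\int_X\prod_{i=0}^kf_i(T^{p_i(n)}x)\,d\mu(x)=\Av_{n}\int_Y\prod_{i=0}^kf_i^\natural(T^{p_i(n)}y)\,d\nu(y)$$
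for all polynomial mappings $p_0,\dots,p_k$ with a common complex zero.
\end{theorem}

The system $\YY$ is usually not a factor of $\XX$, and it depends on $k$.

\subsection{Consequences for arbitrary systems}
For a non-constant polynomial mapping $p$, let $L(p)$ be the group of integer points in the linear span of the coefficients of its terms of top degree. We call distinct mappings $p_0,\dots,p_k$ with a common complex zero \emph{triangular} if they can be ordered so that, for every $i\geq1$, the group $\bigcap_{j<i}L(p_i-p_j)$ contains a hyperplane.

\begin{theorem}[Triangular families]\label{tri:thm}
Conjecture~\ref{BLL:conj} holds for triangular families.
\end{theorem}

In the plane, a family of distinct degrees is triangular when ordered by increasing degree. Furstenberg's correspondence principle then gives the following.

\begin{corollary}
Let $p_1,\dots,p_k:\Z^m\to\Z^2$ be jointly intersective polynomial mappings of distinct positive degrees, and let $E\subseteq\Z^2$ have positive upper Banach density. Then for a syndetic set of $n\in\Z^m$ there is $x$ with $x,x+p_1(n),\dots,x+p_k(n)\in E$.
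\end{corollary}

Theorem~\ref{tri:thm} also covers families of equal degree. With $q$ as above and arbitrary integers $b_i,c_i$, one example is $p_i(n)=q(n)\,(in^2+b_in,\ c_i)$ for $0\leq i\leq k$.

We do not prove Conjecture~\ref{BLL:conj} in full, even for $d=2$. What is missing in the plane is an answer to the following question, which involves no polynomials. It is a case of the inverse problem for box seminorms studied by Austin \cite{Austin}, Leng \cite{Leng} and Ziegler \cite{Z26}. The notation is recalled in Section~\ref{box:sec}.

\begin{quest}\label{inverse:quest}
Let $v_1,\dots,v_r\in\Z^2\setminus\{0\}$. Does every $\Z^2$-system $\XX$ have an extension $\XX'$ such that the factor $\Zi(v_1,\dots,v_r)$ of $\XX$ is contained in $\cD(\XX')$?
\end{quest}

\begin{corollary}\label{conditional:cor}
A positive answer to Question~\ref{inverse:quest} implies Conjecture~\ref{BLL:conj} for $d=2$.
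\end{corollary}

\subsection{Outline of the proof}
Along a coset of a hyperplane $H$, a function in $\Zi(H)$ is described by polynomial orbits on nilmanifolds, whose coefficients vary with the coset. In Lemma~\ref{split:lem} we split these coefficients into a part which is a generalized polynomial of the coset and a \emph{generic} part. This resembles the sunflower decomposition of frequencies of Green, Tao and Ziegler \cite{GTZ}. Generic parts on different cosets almost never satisfy a relation (Lemma~\ref{rare:lem}). Together with the equidistribution theorem of Green and Tao, this lets us replace them by independent random variables (Proposition~\ref{replace:prop}). The common complex zero ensures that the replacement does not move the relevant subnilmanifolds (Lemma~\ref{finite:lem}).

Section~\ref{sheet:sec} shows that such replacements can be made for one coset and one hyperplane at a time. A configuration of $k+1$ points meets at most $k+1$ cosets of each hyperplane. Hence the independent variables can in turn be replaced by the values of a random polynomial of degree $k$. At that point everything is measurable with respect to $\Zi(\Z^d)$, which gives Theorem~\ref{model:thm}. The recurrence results are deduced in Section~\ref{rec:sec}.

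\section{Preliminaries}
We write $e(t)=\exp(2\pi it)$. From now on $\Av$ denotes a translation-invariant mean on the relevant group. Iterating two such means gives an invariant mean on the product. When averages converge along every F\o lner sequence, all invariant means agree.

\subsection{Box factors}\label{box:sec}
For a list $\fF=(H_1,\dots,H_s)$ of subgroups of the acting group, the box seminorm is given by
$$\|f\|_{\fF}^{2^s}=\Av_{h\in H_1\times\dots\times H_s}\int\prod_{\omega\in\{0,1\}^s}\mathsf C^{|\omega|}f(T^{\omega\cdot h}x)\,d\mu(x),$$
where $\mathsf C$ is complex conjugation. There is a factor $\cZ_\fF$ such that $\|f\|_\fF=0$ if and only if $f\perp\cZ_\fF$. Its $L^2$-space is spanned by the \emph{dual functions} $\Av_h\prod_{\omega\neq0}f_\omega\circ T^{\omega\cdot h}$. See \cite{HK,TZ}.

Let $\Zi(H_1,\dots,H_r)$ be the join of the factors $\cZ_\fF$ over all lists with entries among $H_1,\dots,H_r$. A vector or a transformation stands for the group it generates. We use the following facts.
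\begin{itemize}
\item[(i)] $\Zi(H_1,\dots,H_r)$ increases when subgroups are added or made smaller. It is unchanged when they are replaced by subgroups of finite index.
\item[(ii)] If $f$ is measurable with respect to a factor for the action of $H_1+\dots+H_r$, then its conditional expectation on $\Zi(H_1,\dots,H_r)$ may be computed in that factor.
\item[(iii)] (Concatenation, Tao--Ziegler \cite{TZ}.) $\Zi((H_i)_i)\cap\Zi((K_j)_j)\subseteq\Zi((H_i+K_j)_{i,j})$.
\end{itemize}

We also use the following form of a theorem of Donoso, Ferr\'e Moragues, Koutsogiannis and Sun.

\begin{theorem}[{\cite[Theorem 2.5]{DFKS}}]\label{PET:thm}
Let $P_1,\dots,P_r:\Z^m\to\Z^b$ be non-constant polynomial mappings and let $f_0,\dots,f_r$ be bounded functions on a $\Z^b$-system. If $f_0\perp\Zi(L(P_1),\dots,L(P_r))$, then
$$\Av_n\int f_0\cdot\prod_{j=1}^rf_j\circ T^{P_j(n)}\,d\mu=0.$$
\end{theorem}

To obtain this from the cited statement, merge the iterates which differ by a constant and compose with $T^{-P_1(n)}$.

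\subsection{Limit systems}\label{limit:sec}
Let $\XX$ be a system. For bounded measurable $\Phi$ on $X\times\Z^r$, consider the mean $\Av_n\int\Phi(x,n)\,d\mu$. It is preserved by the shifts $\tau^h(x,n)=(x,n+h)$ and by the \emph{polynomial translations} $(x,n)\mapsto(T^{p(n)}x,n)$. By the usual Gelfand construction, any countable invariant family of such functions is realized, with the same joint moments, on a standard probability space on which these transformations act. We call it a \emph{limit system} of $X\times\Z^r$, and we keep the names of the functions. The constant translations make it an extension of $\XX$. Maps into compact metric spaces are realized in the same way, and closed conditions on their values remain true.

\subsection{Polynomial orbits and generalized polynomials}
Except in Section~\ref{rec:sec}, a nilmanifold $G/\Gamma$ has $G$ connected and simply connected and carries a rational filtration $G_\bullet$. For $H\cong\Z^r$, the polynomial maps adapted to $G_\bullet$ form a connected, simply connected nilpotent Lie group $\poly(H,G_\bullet)$, in which the $\Gamma$-valued maps form a lattice \cite{GT}. In particular, the set of \emph{polynomial orbits} $i\mapsto g(i)\Gamma$ is compact in $(G/\Gamma)^H$. We use logarithmic coordinates on such groups. In them, polynomial maps extend to real and complex arguments.

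A \emph{generalized polynomial} is a function on $\Z^r$ built from real polynomials by sums, products and integer parts. A \emph{bracket map} is a continuous function of finitely many bounded generalized polynomials. If $g:\Z^r\to G$ has generalized polynomial coordinates, then so does its reduction to the Mal'cev fundamental domain. Thus $g\Gamma$ is a bracket map.

\begin{lemma}\label{GP:lem}
Let $\XX$ be a $\Z^a$-system and let $\Phi$ be a measurable map from $X\times\Z^r$ to a compact metric space. Suppose that $(j,n)\mapsto\Phi(T^jx,n)$ is a bracket map for almost every $x$. Then $\Phi$ is $\Zi(\Z^{a+r})$-measurable in the limit system.
\end{lemma}
\begin{proof}
By \cite[Theorem A]{BL07}, a bounded vector of generalized polynomials is a piecewise polynomial function evaluated along an orbit of an ergodic nilsystem. Hence the translates of a bracket map equidistribute, along every F\o lner sequence, for a process which is a factor of a nilsystem. The process generated by $\Phi$ is the integral over $x$ of these processes. If all Host--Kra seminorms of a function vanish for the integral, they vanish for almost every $x$, so the function is zero.
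\end{proof}

\begin{definition}[Orbit maps]
Let $H$ be a subgroup of the acting group. An \emph{$H$-orbit map} is a measurable map $\phi:X\to G/\Gamma$ such that $(\phi(T^ix))_{i\in H}$ is a polynomial orbit for almost every $x$.
\end{definition}

\begin{theorem}[Structure theorem]\label{structure:thm}
The factor $\Zi(H)$ is generated by countably many $H$-orbit maps, and every $H$-orbit map is $\Zi(H)$-measurable.
\end{theorem}

The second assertion is a case of Lemma~\ref{GP:lem}. The first is the structure theorem of Host--Kra \cite{HK} and Griesmer \cite{Gr}, in the non-ergodic form of Jamneshan and Machado \cite{JM}: each Host--Kra factor is an inverse limit of measurable bundles of nilsystems, with fibres from a countable list of nilmanifolds. We embed each of these in a nilmanifold of a connected, simply connected group as in \cite[\S1.11]{Lei05}, and extend the resulting maps by a constant outside the invariant sets on which they are defined.

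\subsection{Quantitative equidistribution}
A polynomial map $\gamma:\Z^r\to G$ is \emph{rational} if its values are rational points. Then $\gamma\Gamma$ is periodic. By a \emph{character} of a connected rational subgroup we mean a rational homomorphism to $\R$.

The next lemma says that, at a given precision, finitely many characters detect failure of equidistribution. Shalom \cite[\S2.4]{Sh} uses the Green--Tao theorem in the same way for subnilmanifolds.

\begin{lemma}\label{GT:lem}
Let $J\leq G$ be connected and rational, let $\gamma:\Z^r\to G$ be a rational polynomial map, let $\mathcal F\subseteq C(G/\Gamma)$ be compact, and let $\varepsilon>0$ and $D\in\N$. There are a finite set $\mathcal S$ of non-zero characters of $J$ and numbers $c(F)$, $F\in\mathcal F$, with the following property. If $h:\Z^r\to J$ is a polynomial map of degree at most $D$, then either
\begin{itemize}
\item all non-constant coefficients of $\eta\circ h$ are integers for some $\eta\in\mathcal S$, or
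\item $|\Av_nF(h(n)\gamma(n)\Gamma)-c(F)|\leq\varepsilon$ for all $F\in\mathcal F$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\mathcal F$ is a finite set of Lipschitz functions. Split $\Z^r$ into residue classes on which $\gamma(n)\Gamma=\gamma_0\Gamma$ is constant. Let $c(F)$ be the average over the classes of the integral of $F$ over $J\gamma_0\Gamma/\Gamma$.

If the second alternative fails, then on some class $h$ fails to be $\delta$-equidistributed in $J/(J\cap\gamma_0\Gamma\gamma_0^{-1})$ on all large cubes, where $\delta$ does not depend on $h$. Apply \cite[Theorem 8.6]{GT} and let the side length tend to infinity. We obtain a non-zero horizontal character, from a finite set independent of $h$, which is constant modulo $1$ along $h$ on that class. A bounded multiple of it satisfies the first alternative.
\end{proof}

\section{Independence of sheets}\label{sheet:sec}
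In this section $\XX$ is a $\Z^d$-system and $\bX$ is a limit system of $X\times\Z^m$. A \emph{transversal} of a hyperplane $H$ is a vector $w$ with $\Z^d=H\oplus\Z w$.

\begin{definition}[Sheet functions]
Let $H$ be a hyperplane. An \emph{$H$-sheet function} is a function
\begin{equation}\label{sheet}
\Psi[\phi](x,n)=F\bigl(\phi(T^{p_1(n)}x),\dots,\phi(T^{p_l(n)}x)\bigr),
\end{equation}
where $\phi$ is an $H$-orbit map, $F$ is continuous, and $p_1,\dots,p_l$ are polynomial mappings which agree modulo $H$. Their common image in $\Z^d/H$ is the \emph{height} of $\Psi[\phi]$.
\end{definition}

Each $\phi(T^{p(n)}x)$ is an $H$-orbit map on $\bX$, so an $H$-sheet function is $\Zi(H)$-measurable there. If $w$ is a transversal and the height is $q(n)w$, then
\begin{equation}\label{sheet2}
\Psi[\phi](x,n)=F\bigl(g_{T^{q(n)w}x}(n)\Gamma\bigr)
\end{equation}
for a suitable filtered nilmanifold and a measurable family $g_x\in\poly(\Z^m,G_\bullet)$. By Lemma~\ref{GP:lem}, a sheet function of height zero is therefore $\Zi(\tau)$-measurable.

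\begin{lemma}\label{time:lem}
Let
$$\Phi(x,n)=\prod_jf_j(T^{p_j(n)}x)\prod_\alpha\Psi_\alpha(x,n)$$
be a finite product, where the $f_j$ are bounded, the $p_j$ are non-constant, and $\Psi_\alpha$ is an $H_\alpha$-sheet function of non-constant height. For any choice of transversals $w_\alpha$ of $H_\alpha$, the function $\E(\Phi\mid\Zi(\tau))$ is measurable with respect to the factor $\Zi((L(p_j))_j,(w_\alpha)_\alpha)$ of $\bX$.
\end{lemma}
\begin{proof}
We first rewrite sheet functions so that the motion inside the hyperplane disappears. We use Frantzikinakis' representation of nilsequences as correlations \cite[Proposition 2.4]{Fr15}.

Let $G_\bullet$ in \eqref{sheet2} have degree $s$, and put $M=(s+1)!$. The value of a polynomial orbit at one vertex of an $(s+1)$-dimensional cube is a continuous function of its values at the other vertices. Apply this to $g_x(\cdot/M)\Gamma$ and the cube with base $Mn$ and all sides equal to $t$. By the Stone--Weierstrass theorem, $F(g_x(n)\Gamma)$ is approximated, uniformly in $x$, $n$ and $t\in\Z^m$, by finite sums of products
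$$\prod_{l=1}^{s+1}\varphi_l\Bigl(x,\ t+\frac Ml\,n\Bigr),\qquad\text{where }\varphi_l(x,t)=F_l\bigl(g_x(lt/M)\Gamma\bigr)$$
with $F_l$ continuous.

Let $\XX'$ be a limit system of $X\times\Z^m$ in the variable $t$, and let $R$ be the $\Z^{d+m}$-action on it given by $T$ and the shifts of $t$. Let $\bX'$ be a limit system of $X'\times\Z^m$. It extends $\bX$, and the shifts of $t$ act trivially on $\bX$. In $\bX'$, the function $\Phi$ is a uniform limit of elements of the algebra $\mathcal A$ generated by the functions
$$\varphi(R^{P(n+n_0)}x'),\qquad \varphi\in L^\infty(X'),\quad n_0\in\Z^m,$$
where $P$ is one of the mappings $(p_j(n),0)$ or $(q_\alpha(n)w_\alpha,cn)$ with $c\in\N$.

Let $u\in L^\infty(\bX)$ be orthogonal to the factor in the statement. Since $\mathcal A$ is $\tau$-invariant, $\E(\Phi\mid\Zi(\tau))$ lies in the closed span of the $\tau$-dual functions of elements of $\mathcal A$. It thus suffices to show that
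\begin{equation}\label{dual}
\Av_{h\in(\Z^m)^{s'}}\int_{\bX'}u\cdot\prod\varphi\bigl(R^{P(n+n_0+\omega\cdot h)}x'\bigr)=0
\end{equation}
for every finite product in which each $\omega\in\{0,1\}^{s'}$ is non-zero.

This is a polynomial average in $h$ for the finitely generated abelian group of polynomial translations of bounded degree. The coefficients of top degree in $h$ of $P(\cdot+n_0+\omega\cdot h)$ are constant translations, and they span $L(P)$. The group $L(P)$ is either $L(p_j)$, or contains an element which acts on $\bX$ as a non-zero power of $T^{w_\alpha}$. By (i) and (ii), the hypothesis of Theorem~\ref{PET:thm} holds for $u$, and \eqref{dual} follows.
\end{proof}

\begin{lemma}\label{indep:lem}
Let $\Psi_0$ be an $H$-sheet function with $\Psi_0\perp\Zi(w)$, where $w$ is a transversal of $H$. Let each of $\Psi_1,\dots,\Psi_r$ be either a sheet function for another hyperplane, or an $H$-sheet function whose height differs from that of $\Psi_0$ by a non-constant polynomial. Then $\int_{\bX}\Psi_0\Psi_1\cdots\Psi_r=0$.
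\end{lemma}
\begin{proof}
After a polynomial translation, $\Psi_0$ has height zero and so is $\Zi(\tau)$-measurable. If all the functions are $H$-sheet functions, the claim follows from Lemma~\ref{time:lem} with $\Phi=\Psi_1\cdots\Psi_r$ and all $w_\alpha=w$.

In general, let $\Pi$ be the product of the $H$-sheet functions, including $\Psi_0$. The quantity $\|\Pi\|_{w,\dots,w}^{2^s}$ is the mean over $(x,n,h)$ of $\prod_\omega\mathsf C^{|\omega|}\Pi(T^{(\omega\cdot h)w}x,n)$. This is a product of $H$-sheet functions in the variables $(n,h)$, and all of them except the copy of $\Psi_0$ at $\omega=0$ have non-constant height. By the first case the mean is zero, so $\Pi\perp\Zi(w)$.

Let $H_1,\dots,H_b$ be the other hyperplanes. Each $H+H_i$ has finite index. By (i)--(iii), the function $\E(\Pi\mid\Zi(H_1,\dots,H_b))$ is measurable with respect to
$$\Zi(H)\cap\Zi(H_1,\dots,H_b)\subseteq\Zi(\Z^d)\subseteq\Zi(w).$$
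It is therefore orthogonal to $\Pi$, and hence zero. The remaining sheet functions are $\Zi(H_1,\dots,H_b)$-measurable, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{model:thm}}
Until Section~\ref{assemble:sec} we fix a hyperplane $H$ and a transversal $w$, and write $S=T^w$. An \emph{$S$-extension} is an extension of $\Z$-systems, with the transformation still denoted by $S$.

Choose a sequence of $H$-orbit maps which generates $\Zi(H)$. Let $\phi_N:X\to G^{(N)}/\Gamma^{(N)}$ be the product of the first $N$ of them. Let $P_N$ be the group of $g\in\poly(H,G^{(N)}_\bullet)$ with $g(0)=1$. Choosing measurable lifts factor by factor, we write
$$\phi_N(T^ix)=a_N(x)\,g_N(x)(i)\,\Gamma^{(N)}\qquad(i\in H),$$
where $g_N(x)\in P_N$ and $a_N(x)$ lies in a fixed compact subset of $G^{(N)}$. These data are compatible with the projections from level $N$ to level $N-1$.

\subsection{Structured and generic coefficients}
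A measurable function $\sigma$ on an $S$-extension of $X$, with values in $\R$ or $P_N$, is \emph{structured} if for almost every $x$ the coordinates of $j\mapsto\sigma(S^jx)$ are generalized polynomials. Polynomial expressions in structured functions are structured.

\begin{definition}[Splittings]
A \emph{splitting of level $N$} on an $S$-extension $\widehat X$ is a countable partition of $\widehat X$ together with, for each cell $E$, a connected rational subgroup $K_E\leq P_N$ and a structured function $\sigma_E:\widehat X\to P_N$ such that
$$\kappa_N(x)\coloneqq\sigma_E(x)^{-1}g_N(x)\in K_E\qquad(x\in E).$$
A \emph{defect} is a cell $E$ and a non-zero character $\ell$ of $K_E$ such that, in some further $S$-extension, $\ell(\kappa_N)$ agrees with a structured function on a subset of $E$ of positive measure. A splitting without defects is \emph{generic}.
\end{definition}

Note that $\sigma_E$ is defined on all of $\widehat X$, and that genericity persists in $S$-extensions.

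\begin{lemma}\label{split:lem}
There is an $S$-extension $\widehat X$ of $X$ with a generic splitting of every level, such that each cell $E$ of level $N$ lies in a cell $E'$ of level $N-1$, the group $K_E$ projects onto $K_{E'}$, and $\sigma_E$ projects to $\sigma_{E'}$.
\end{lemma}
\begin{proof}
Level $0$ is trivial. Suppose that level $N-1$ has been constructed. Start with the same cells, the full preimages of the groups $K_{E'}$, and the functions $(\sigma_{E'},1)$.

Suppose that $\ell(\kappa_N)=\beta$ on $E_0\subseteq E$ is a defect, with $\beta$ structured. Since level $N-1$ is generic, $\ell$ is non-zero on the kernel of $K_E\to K_{E'}$. Choose $V$ in the Lie algebra of this kernel with $\ell(\exp V)=1$. Make $E_0$ a new cell, with group $\ker\ell$ and function $\sigma_E\exp(\beta V)$. The result is a splitting compatible with level $N-1$, and the integral of $\dim K_E$ has dropped by the measure of $E_0$.

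Repeat this as long as there are defects, each time achieving at least half of the supremum of the possible drops. Then take the inverse limit of the extensions. The data at any point change only finitely often, so we obtain a splitting. A defect of it would offer the same positive drop at all late stages, whereas the drops tend to zero. So it is generic. Finally, take the inverse limit over $N$.
\end{proof}

We fix such splittings. When $N$ is fixed we omit it from the notation. For $h\in\Z^s$ and $\omega\in\{0,1\}^s$ we write $x_\omega=S^{\omega\cdot h}x$.

\begin{lemma}[Relations are rare]\label{rare:lem}
For $\omega\in\{0,1\}^s$ let $E_\omega$ be a cell of level $N$ and let $\ell_\omega$ be a character of $K_{E_\omega}$, not all zero. Let $Q(x,h)$ be a fixed real polynomial in the coordinates of the elements $\sigma_{E_\omega}(x_\omega)$. Then
$$\Av_h\ \mu\Bigl\{x\in\widehat X:\ x_\omega\in E_\omega\text{ for all }\omega,\ \ \sum_\omega\ell_\omega(\kappa(x_\omega))\equiv Q(x,h)\bmod1\Bigr\}=0.$$
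\end{lemma}
\begin{proof}
Suppose not. For $t\in\Z$ put
$$\chi_\omega(x,t)=1_{E_\omega}(x)\,e\bigl(t\,\ell_\omega(\kappa(x))\bigr),\qquad W(x,t,h)=e(-tQ(x,h)).$$
Averaging over $t$ detects the congruence. Thus $W\cdot\prod_\omega\chi_\omega(x_\omega,t)$ has positive integral in a limit system of $\widehat X\times\Z\times\Z^s$. By Lemma~\ref{GP:lem}, $W$ is $\Zi(S)$-measurable.

Fix $\omega^0$ with $\ell_{\omega^0}\neq0$, and write $E=E_{\omega^0}$, $\chi=\chi_{\omega^0}$ and $u=\ell_{\omega^0}(\kappa)$. For $\omega\neq\omega^0$ choose $l$ with $\omega_l\neq\omega^0_l$. Let $R_\omega$ be the transformation which adds $1$ to $h_l$ and replaces $x$ by $S^{-\omega_l}x$. It fixes $x_\omega$ and moves $x_{\omega^0}$ by $S^{\pm1}$. Hence $\chi(x_{\omega^0},t)$ is not orthogonal to $\Zi(S,(R_\omega)_\omega)$.

Let $X^+$ be a limit system of $\widehat X\times\Z$, with the shift of $t$ denoted by $U$. By (ii), $\chi$ is not orthogonal to the factor $\Zi(S)$ of $X^+$. It is also $\Zi(U)$-measurable. By (ii) and (iii), it is not orthogonal to $\Zi(\Z^2)$, where $\Z^2$ acts by $U$ and $S$. Theorem~\ref{structure:thm} gives a $\Z^2$-orbit map $\psi:X^+\to G/\Gamma$ and a continuous $F$ with $\int\chi\cdot F(\psi)\neq0$. Since $E$ and $u$ are $U$-invariant and $\chi\circ U=e(u)\chi$, we get
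\begin{equation}\label{eigen}
\Av_t\ e(tu(y))\,F(\psi(U^ty))\neq0
\end{equation}
for $y$ in a subset of $E$ of positive measure in $X^+$.

Let $\widehat g(y)$ be the representative of the orbit $t\mapsto\psi(U^ty)$ in the Mal'cev fundamental domain of $\poly(\Z,G_\bullet)$. The sequence $j\mapsto\widehat g(S^jy)$ is the reduction of a polynomial sequence in this group, so $\widehat g$ is structured.

Factor $\widehat g(y)(t)=\widehat g(y)(0)\,b(t)\,\gamma(t)$, where $\gamma$ is rational, $b$ takes values in a connected rational subgroup $J$, $b(0)=\gamma(0)=1$, and $\dim J$ is minimal. By minimality, $\eta\circ b$ has an irrational coefficient for every non-zero character $\eta$ of $J$. By \eqref{eigen}, on some progression on which $\gamma\Gamma$ is constant, $(b(t),tu(y))$ is not equidistributed in the product of the corresponding nilmanifold of $J$ with $\T$. By Leibman's criterion \cite{Lei05}, a polynomial sequence which is not equidistributed is annihilated, up to a constant, by a non-trivial horizontal character. Hence there is a character $\eta$ of $J$, possibly zero, such that $tu(y)-\eta(b(t))$ has rational coefficients.

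Comparing linear coefficients expresses $u(y)$ as a polynomial in the coordinates of $\widehat g(y)$. This polynomial is determined by $J$, $\gamma$, $\eta$ and one rational number, so there are countably many possibilities. One of them occurs on a set of positive measure. Since $X^+$ is an $S$-extension of $\widehat X$, this is a defect, a contradiction.
\end{proof}

\subsection{The role of the complex zero}
The next lemma concerns nilmanifolds only.

\begin{lemma}\label{finite:lem}
Let $G/\Gamma$ be a nilmanifold, $F\in C(G/\Gamma)$ and $z_0\in\C^r$. Let $K$ be a connected, simply connected nilpotent Lie group with a rational structure, and let $\kappa\mapsto\kappa(\cdot)$ be a rational homomorphism from $K$ to $\poly(\Z^r,G_\bullet)$. Let $B\subseteq G$ and $\Sigma\subseteq\poly(\Z^r,G_\bullet)$ be compact. Assume that $\kappa(z_0)=\sigma(z_0)=1$ for all $\kappa\in K$ and $\sigma\in\Sigma$, and put
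$$I(a,\sigma,\kappa)=\Av_nF\bigl(a\,\sigma(n)\kappa(n)\Gamma\bigr).$$
For every $\varepsilon>0$ there is a finite list of pairs $(\ell,Q)$, with $\ell$ a non-zero character of $K$ and $Q$ a real polynomial in the coordinates of $\sigma$, such that
$$|I(a,\sigma,\kappa)-I(a,\sigma,\kappa')|\leq2\varepsilon\qquad(a\in B,\ \sigma\in\Sigma)$$
whenever $\ell(\kappa)\not\equiv Q(\sigma)$ and $\ell(\kappa')\not\equiv Q(\sigma)\bmod1$ for all pairs in the list.
\end{lemma}
\begin{proof}
A \emph{stage} is a triple $(b,J,\gamma)$, where $b\in G$, the subgroup $J$ is connected and rational, and $\gamma$ is a rational polynomial map. Call $\sigma\in\Sigma$ \emph{adapted} to it if
$$h_\kappa\coloneqq b^{-1}\sigma\kappa\gamma^{-1}$$
takes values in $J$ for every $\kappa\in K$. We show by induction on $\dim J$ that each stage admits a finite list which works for all adapted $\sigma$. Every $\sigma$ is adapted to $(1,G,1)$, so this suffices. If $J$ is trivial, $I$ does not depend on $\kappa$.

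Assume that some $\sigma$ is adapted. Then $\gamma\kappa\gamma^{-1}=h_1^{-1}h_\kappa$ takes values in $J$. For a character $\eta$ of $J$ we have
$$\eta\circ h_\kappa=\eta\circ h_1+L_\eta(\kappa),\qquad L_\eta(\kappa)\coloneqq\eta\circ(\gamma\kappa\gamma^{-1}).$$
The coefficients of $\eta\circ h_1$ are polynomials in $\sigma$, and those of $L_\eta(\kappa)$ are characters of $K$. Moreover, $L_\eta(\kappa)$ vanishes at $z_0$. So if $L_\eta\neq0$, then some \emph{non-constant} coefficient of $L_\eta$ is a non-zero character.

Let $\mathcal S$ be given by Lemma~\ref{GT:lem} for $J$, $\gamma$ and the functions $F(ab\,\cdot)$, $a\in B$. For each $\eta\in\mathcal S$ with $L_\eta\neq0$, choose such a non-constant coefficient $\ell$. Add $(\ell,Q)$ to the list, where $-Q$ is the corresponding coefficient of $\eta\circ h_1$. If $\kappa$ avoids these congruences, none of these $\eta$ satisfies the first alternative of Lemma~\ref{GT:lem} for $h_\kappa$.

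The desired inequality follows, unless for some $\eta\in\mathcal S$ with $L_\eta=0$ we have $\eta\circ h_1=c+v$, where $c$ is a constant and $v\in\Z[n]$ has no constant term. By compactness of $\Sigma$ there are finitely many possibilities for $v$. The constant $c$ is determined by $\eta$ and $v$, because $h_1(z_0)=b^{-1}\gamma(z_0)^{-1}$. Choose a rational $V$ in the Lie algebra of $J$ with $\eta(\exp V)=1$. Then $\sigma$ is adapted to
$$\bigl(b\exp(cV),\ \ker\eta,\ \exp(vV)\gamma\bigr).$$
We finish by adding the lists of these finitely many stages of lower dimension.
\end{proof}

\subsection{Resampling}
By \emph{noise} we mean a stationary process $(\xi_j,\zeta_j)_{j\in\Z}$, independent of $\widehat X$, with $\xi_j\in[0,1)^\N$ and $\zeta_j\in[0,1)$, whose coordinate processes are independent. The map $S$ acts on it by the shift. We use two kinds.
\begin{itemize}
\item In \emph{independent noise} all variables are independent and uniform.
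\item In \emph{polynomial noise of degree $D$} each coordinate process is the fractional part of $\theta_0+\theta_1j+\dots+\theta_Dj^D$, where $\theta_0,\dots,\theta_D$ are independent and uniform in $\T$.
\end{itemize}
The two kinds have the same joint distribution at any $D+1$ places, because a non-singular integer Vandermonde matrix preserves Haar measure on the torus.

For each cell $E$ choose a linear surjection $\iota_E$ from $\R^\N$ onto the Lie algebra of $K_E$ which depends on finitely many coordinates. Do so inductively, so that $\iota_E$ lifts $\iota_{E'}$.

The \emph{label} of $x\in\widehat X$ is the sequence $\lambda(x)=(a_N(x),E_N(x))_N$, where $E_N(x)$ is the cell of level $N$ containing $x$. Choose a $\Zi(S)\otimes\mathrm{Borel}$-measurable map $\lambda^\natural(x,\zeta_0)$ with the same conditional distribution as $\lambda$ over the factor $\Zi(S)$ of $\widehat X$. For a label $\lambda=(a_N,E_N)_N$ and $i\in H$ put
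$$\phi_N^{\lambda}(x,\xi,i)=a_N\cdot\sigma_{E_N}(x)(i)\cdot\exp(\iota_{E_N}\xi_0)(i)\ \Gamma^{(N)}.$$
Let $\phi_N^*$ and $\phi_N^\natural$ be obtained by substituting $\lambda(x)$ and $\lambda^\natural(x,\zeta_0)$, respectively.

Let $\XX_H$ be a limit system of $(\widehat X\times\text{noise})\times H$. The map $S$ and the shifts of $i$ define an action of $\Z^d=H\oplus\Z w$. The map $(x,i)\mapsto T^i\pi(x)$, where $\pi:\widehat X\to X$ is the factor map, makes $\XX_H$ an extension of $\XX$. On it, $\phi_N^*$ and $\phi_N^\natural$ are $H$-orbit maps, compatible as $N$ varies.

\begin{proposition}\label{replace:prop}
\leavevmode
\begin{itemize}
\item[(1)] With independent noise, $\Psi[\phi_N]-\Psi[\phi_N^\natural]\perp\Zi(w)$ for every $N$ and every expression \eqref{sheet} in which $p_1,\dots,p_l$ have a common complex zero.
\item[(2)] With polynomial noise, every $\phi_N^\natural$ is $\Zi(\Z^d)$-measurable.
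\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $\rho$ be a common zero. Write $p_t=qw+r_t$ with $r_t$ taking values in $H$, so that $r_t(\rho)=0$. After a polynomial translation we may assume $q=0$. Fix $s$, and let $\|\cdot\|$ be the box seminorm along $s$ copies of $w$.

\emph{Step 1: $\|\Psi[\phi]-\Psi[\phi^*]\|=0$.} Expand the $2^s$-th power. We get an alternating sum, with one term for each way of assigning $\phi$ or $\phi^*$ to the vertices $\omega$. It suffices to show that all terms are equal.

Fix cells $E_\omega$ and restrict to the event that, for all $\omega$, we have $x_\omega\in E_\omega$ and $\sigma_{E_\omega}(x_\omega)$ lies in a given compact set. Finitely many disjoint events of this form have total probability as close to $1$ as we wish, uniformly in $h$. On such an event, the average over $(i,n)\in H\times\Z^m$ is the mean of a fixed continuous function along the orbit
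$$\Bigl(a(x_\omega)\cdot\sigma_{E_\omega}(x_\omega)(i+r_t(n))\cdot\kappa_\omega(i+r_t(n))\,\Gamma\Bigr)_{\omega,t}.$$
Here $\kappa_\omega=\kappa(x_\omega)$ at the vertices assigned $\phi$, and $\kappa_\omega=\exp(\iota_{E_\omega}\xi_{\omega\cdot h})$ at the others. Nothing else depends on the assignment.

Apply Lemma~\ref{finite:lem} with $K=\prod_\omega K_{E_\omega}$ and $z_0=(0,\rho)$. Consider a pair $(\ell,Q)$ from the list, and write $\ell=\sum_\omega\ell_\omega$. Suppose first that $\ell_\omega\neq0$ at a vertex assigned $\phi^*$. Then the congruence $\ell\equiv Q$ has probability zero whenever the numbers $\omega\cdot h$ are distinct, and such $h$ have density one. Otherwise the congruence involves only the elements $\kappa(x_\omega)$, and its probability has mean zero by Lemma~\ref{rare:lem}. So the contributions of our event to any two terms differ by at most $2\varepsilon$. As $\varepsilon$ is arbitrary, they are equal.

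\emph{Step 2: $\|\Psi[\phi^*]-\Psi[\phi^\natural]\|=0$.} Only the part $(a_N,E_N)$ of the label matters, and the dependence on $a_N$ is uniformly continuous. Hence the difference is approximated in $L^{2^s}$ by finite sums of functions
$$\bigl(1_B(\lambda)-1_B(\lambda^\natural)\bigr)\cdot\Psi[\phi^{\lambda_0}],$$
where $B$ is a Borel set of labels and $\lambda_0$ is a fixed label. The seminorm of such a function involves $\xi$ at no more than $2^s$ places at a time. It is thus unchanged if we make $\xi$ polynomial of degree $2^s$ and keep $\zeta$ independent.

After this change $\Psi[\phi^{\lambda_0}]$ is $\Zi(S)$-measurable by Lemma~\ref{GP:lem}. Put $\beta=\E(1_B(\lambda)\mid\Zi(S))$. Then $1_B(\lambda)-\beta\perp\Zi(S)$. Also $1_B(\lambda^\natural)-\beta\perp\Zi(S)$, since this function has mean zero in $\zeta_0$ and the $\zeta_j$ are independent. So the product is orthogonal to $\Zi(S)$. This proves (1).

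(2) For each fixed $\lambda_0$, the map $\phi_N^{\lambda_0}$ is $\Zi(\Z^d)$-measurable by Lemma~\ref{GP:lem}. The label $\lambda^\natural$ is $H$-invariant and $\Zi(S)$-measurable, so it is $\Zi(\Z^d)$-measurable by (iii). Finally, $\phi_N^\natural$ is a Borel function of $\lambda^\natural$ and countably many of the maps $\phi_N^{\lambda_0}$, one for each cell.
\end{proof}

\subsection{Assembling the hyperplanes}\label{assemble:sec}
Carry out the construction for every hyperplane $H$, and take the relatively independent joining over $\XX$ of the systems $\XX_H$. Let $\boldsymbol\phi$ be the collection of all the maps $\phi_N$, over all $H$ and $N$, and define $\boldsymbol\phi^\natural$ likewise. Both take values in the same compact metrizable product space, and $\boldsymbol\phi$ generates $\cD(\XX)$.

Let $p_0,\dots,p_k$ have a common complex zero. We claim that, with independent noise,
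\begin{equation}\label{same}
\Av_n\int\prod_{i=0}^kF_i(\boldsymbol\phi\circ T^{p_i(n)})=\Av_n\int\prod_{i=0}^kF_i(\boldsymbol\phi^\natural\circ T^{p_i(n)})
\end{equation}
for all bounded Borel functions $F_i$.

Suppose first that each $F_i$ is a finite product of continuous functions of single coordinates. Group the factors by hyperplane and by height. Each side of \eqref{same} becomes the mean of a product of sheet functions. For a given hyperplane, two distinct heights differ by a non-constant polynomial, since both vanish at the common zero. Replace $\phi$ by $\phi^\natural$ in one sheet function at a time. The difference $\Psi[\phi_N]-\Psi[\phi_N^\natural]$ is a sheet function for the orbit map $(\phi_N,\phi_N^\natural)$. By Proposition~\ref{replace:prop}(1) and Lemma~\ref{indep:lem}, no replacement changes the mean. This proves \eqref{same} for such $F_i$. In particular $\boldsymbol\phi$ and $\boldsymbol\phi^\natural$ have the same distribution, and the general case follows by approximation.

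For each $n$, the integrand on the right of \eqref{same} involves the noise of each hyperplane at no more than $k+1$ places. So the integral is unchanged if we use polynomial noise of degree $k$ instead, with the same invariant mean on each $H$. Let $\YY$ be the factor $\Zi(\Z^d)$ of the resulting joining. By Proposition~\ref{replace:prop}(2), $\boldsymbol\phi^\natural$ is defined on $\YY$. Write $f_i=F_i(\boldsymbol\phi)$ and put $f_i^\natural=F_i(\boldsymbol\phi^\natural)$. This proves Theorem~\ref{model:thm}.\qed

\section{Proofs of Theorems~\ref{rec:thm} and~\ref{tri:thm}}\label{rec:sec}
\subsection{Recurrence on the directional factor}
By Theorem~\ref{model:thm} with $f_0=\dots=f_k=1_A$, for which the construction gives $f_0^\natural=\dots=f_k^\natural$, we may assume that $\mathcal B=\Zi(\Z^d)$. The rest is the argument of Bergelson, Leibman and Lesigne, which we recall for $\Z^d$-actions. It rests on the following result.

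\begin{proposition}[{\cite[\S4]{BLL}}]\label{BLL:prop}
Let $G/\Gamma$ be a nilmanifold, not necessarily connected, let $a_1,\dots,a_r\in G$, and let $q_1,\dots,q_r:\Z^m\to\Z$ be jointly intersective polynomials. Then every $z\in G/\Gamma$ lies in the closure of $\{a_1^{q_1(n)}\cdots a_r^{q_r(n)}z:n\in\Z^m\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{rec:thm}]
By the ergodic decomposition we may assume that $\XX$ is ergodic. It is then an inverse limit of nilsystems \cite{HK,Gr}. For a suitable nilsystem factor $\mathcal N$, the set $A'=\{\E(1_A\mid\mathcal N)>1-\frac1{2k+2}\}$ has positive measure. For every $n$ we have
$$\mu\Bigl(\bigcap_iT^{-p_i(n)}A\Bigr)\geq\frac12\,\mu\Bigl(\bigcap_iT^{-p_i(n)}A'\Bigr).$$
So we may assume that $X$ is an ergodic nilsystem.

Fix $z_0\in X$. By \cite{Lei05b}, the orbit $(v,n)\mapsto(T^{v+p_i(n)}z_0)_{i=0}^k$ is well distributed for a measure $\lambda$ on $X^{k+1}$. This measure is a combination, with positive weights, of the Haar measures of finitely many connected subnilmanifolds, whose union is the orbit closure. By unique ergodicity the marginals of $\lambda$ equal $\mu$, and the left side of \eqref{recurrence} equals $\lambda(A^{k+1})$. By minimality and Proposition~\ref{BLL:prop}, the orbit closure contains the diagonal.

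Let $z$ be a Lebesgue density point of $A$, and let $Y$ be one of the subnilmanifolds containing $(z,\dots,z)$. Each coordinate projection $Y\to X$ has constant rank and sends Haar measure to an absolutely continuous measure. It is therefore a submersion. So in a small ball of $Y$ around $(z,\dots,z)$, each coordinate lies outside $A$ on a proportion less than $\frac1{k+1}$ of the ball. Hence $\lambda(A^{k+1})>0$.
\end{proof}

\subsection{Passing to arbitrary systems}
Following Austin \cite{Austin}, call $\XX$ \emph{sated} if $\E(f\mid\cD(\XX'))=\E(f\mid\cD(\XX))$ for every $f\in L^2(\mu)$ and every extension $\XX'$. Every system has a sated extension. Indeed, $\cD$ increases under extensions. So one can successively choose extensions which nearly maximize $\|\E(f\mid\cD)\|_2$, returning infinitely often to each $f$ in a countable dense set at every stage, and take the inverse limit.

\begin{proof}[Proof of Theorem~\ref{tri:thm}]
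We may assume that $\XX$ is sated and that the family is in triangular order. Let $H_i$ be a hyperplane contained in $L(p_i-p_j)$ for all $j<i$, with $H_0$ arbitrary. We claim that
\begin{equation}\label{peel}
\Av_n\int\prod_{j=0}^kf_j\circ T^{p_j(n)}\,d\mu=0
\end{equation}
whenever the $f_j$ are bounded, $f_i\perp\cD(\XX)$, and $f_j$ is $\cD(\XX)$-measurable for all $j>i$.

Subtracting $p_i$, we may assume $p_i=0$. By Theorem~\ref{structure:thm} we may also assume that, for $j>i$, the function $f_j(T^{p_j(n)}x)$ is a finite product of sheet functions. Each height is either zero or non-constant. Let $\Psi$ be the product of the sheet functions of height zero. Let $\Phi$ be the product of the other sheet functions and of the $f_j(T^{p_j(n)}x)$ with $j<i$. In the limit system $\bX$ the function $f_i\Psi$ is $\Zi(\tau)$-measurable. So the left side of \eqref{peel} equals
$$\int_{\bX}f_i\cdot\Psi\cdot\Phi',\qquad\Phi'\coloneqq\E(\Phi\mid\Zi(\tau)).$$

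By Lemma~\ref{time:lem}, $\Phi'$ is $\Zi(H_i,(w_\alpha)_\alpha)$-measurable for every choice of transversals. The transversals of a hyperplane are not covered by finitely many proper linear subspaces. We can therefore make $d$ successive choices so that any $d$ vectors, one from each choice, are linearly independent. Apply (iii) to these $d$ factors. Each resulting subgroup contains $H_i$ or has finite index, so $\Phi'$ is $\Zi(H_i)$-measurable. Thus $\Psi\Phi'$ is $\cD(\bX)$-measurable. By satedness $f_i\perp\cD(\bX)$, and \eqref{peel} follows.

Applying the claim for $i=k,k-1,\dots,0$, we may replace every copy of $1_A$ in \eqref{recurrence} by $f=\E(1_A\mid\cD(\XX))$. We have $f\geq\delta1_B$ for some $\delta>0$ and some $B\in\cD(\XX)$ of positive measure. Theorem~\ref{rec:thm} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conditional:cor}]
We may assume that the $p_i$ are distinct and that $\XX$ is sated. The differences $p_i-p_j$ are non-constant, so each $L(p_i-p_j)$ contains a non-zero vector. A positive answer to Question~\ref{inverse:quest}, together with satedness, gives $\Zi((L(p_i-p_j))_{j\neq i})\subseteq\cD(\XX)$ for every $i$. By Theorem~\ref{PET:thm} we may replace every copy of $1_A$ by $\E(1_A\mid\cD(\XX))$, and we conclude as above.
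\end{proof}

\end{document}
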